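\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Noether's Second Theorem by division:\\
one proof for continuous and discrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noether's Second Theorem is deduced from the factor theorem for polynomials
and the rule for the adjoint of a product. One equivalence gives both halves
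of the theorem, for any number of arbitrary functions, which may enter
nonlinearly. Independence of the resulting relations takes one more line.
Neither Noether's first theorem nor the kernel of the Euler operator is
needed. Differential, difference and differential-difference problems are
treated simultaneously.

\medskip\noindent
\textbf{Keywords:} gauge symmetries, Noether identities, formal adjoints,
difference equations
\end{abstract}

\section{Introduction}

The field equations of a gauge theory are not independent of one another, and
the same is true of lattice models that retain the gauge symmetry. The
explanation goes back to Noether (1918): variational symmetries that involve
arbitrary functions of all independent variables correspond to identities
among the Euler--Lagrange expressions. Noether obtained the identities by
integrating over a region and using the fundamental lemma of the calculus of
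variations. Olver (1993) and Fulp, Lada \& Stasheff (2002) give modern
accounts.

Hydon \& Mansfield (2011) found a short local proof, stated the theorem for
$R$ independent functions and $R$ independent relations, and extended it to
difference equations. The shortest other proofs that we know are those of
Bashkirov \textit{et al.}\ (2005) and, for differential-difference equations,
Peng \& Hydon (2022); both concern symmetries that are linear in the arbitrary
functions. All three proofs have the same plan.
\begin{enumerate}
\item Integrate by parts to replace the variation of the Lagrangian by
$Q^\alpha\bE_\alpha(L)$. This is Noether's first theorem.
\item Apply the Euler operator with respect to each arbitrary function, and
invoke the theorem that Euler operators annihilate divergences.
\item For the converse, multiply the relations by arbitrary functions,
integrate by parts again, and undo the first step.
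\end{enumerate}
To show that the relations are independent, Hydon and Mansfield then argue by
contradiction, applying the converse to an auxiliary variational problem.

Our purpose is to replace the three steps by one, and to dispense with the
auxiliary problem. We never form $Q^\alpha\bE_\alpha(L)$. Instead, the symmetry
condition is read as saying that a certain operator leaves no remainder on
division by the total derivatives (or differences). The remainder turns out to
be the left-hand side of Noether's identity. Sections 2 and 3 contain the whole
proof, which quotes no result about the calculus of variations other than the
standard fact that variational symmetries form a Lie algebra of symmetries;
this too is verified in Section 5. Section 4 applies the same division to
constrained functions.

The theorem is not new, nor are the separate ingredients. For differential
operators, the formula $\bE(L)=\ell^\dagger(1)$ and Lemma \ref{division} below
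belong to the operator calculus of Vinogradov (1984); see also Krasil'shchik \&
Verbovetsky (1998). Linearization in the arbitrary function is used by Olver
(1993). Bashkirov \textit{et al.}\ (2005) use adjoints to match reducible gauge
symmetries with reducible identities, and our treatment of independence is an
instance of their idea. What is offered here is a shorter route through these
ingredients.

\section{Symmetries of Lagrangians: operator notation}

Each of the independent variables $\bx=(x^1,\dots,x^p)$ ranges over either an
open interval or $\mathbb{Z}$. If $x^i$ is continuous, $D_i$ is the total
derivative. If $x^i$ is discrete, $S_i$ is the forward shift and $D_i=S_i-1$.
Let $\bD_\bK$ run over all monomials in the total derivatives and the shifts
$S_i^{\pm1}$. For dependent variables $\bu=(u^1,\dots,u^q)$, put
$u^\alpha_\bK=\bD_\bK(u^\alpha)$ and let $[\bu]$ stand for finitely many of
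these. The same notation applies to the arbitrary functions
$\bg=(g^1,\dots,g^R)$, where $R\geq1$. Functions are smooth in their continuous
arguments, and repeated indices are summed.

An \emph{operator} is a finite sum $A=a^\bK\bD_\bK$ whose coefficients are
functions; it is zero when every coefficient is zero. We write $AB$ for a
composition and $A(f)$ for the value of $A$ on $f$. The \emph{formal adjoint} is
$A^\dagger=\bD_\bK^\dagger a^\bK$, where $\bD_\bK^\dagger$ is obtained by
negating each derivative and inverting each shift. It satisfies the familiar
rules
\begin{equation}\label{adj}
(AB)^\dagger=B^\dagger A^\dagger,\qquad A^{\dagger\dagger}=A.
\end{equation}
These are purely algebraic. Functions commute with one another, as do the
$\bD_\bK$, and products are brought to standard form by $D_ia=aD_i+D_i(a)$ for
a derivative and $S_ia=S_i(a)S_i$ for a shift. Each of these relations remains
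true when its products are reversed and $D_i$, $S_i$ are replaced by $-D_i$,
$S_i^{-1}$ respectively. This proves the first rule. The second follows because
$\dagger\dagger$ preserves products and fixes functions, derivatives and shifts.

The Fr\'echet derivative of $f(\bx,[\bu;\bg])$ with respect to $g^r$ is the
operator $f'_r=(\p f/\p g^r_\bK)\bD_\bK$. Thus $f'_r(h^r)$ is the derivative at
$\varepsilon=0$ of $f(\bx,[\bu;\bg+\varepsilon\mathbf{h}])$. As
$\mathrm{d}/\mathrm{d}\varepsilon$ commutes with derivatives and shifts,
\begin{equation}\label{chain}
\big(A(f)\big)'_r=Af'_r\qquad\text{if the coefficients of $A$ do not involve $\bg$.}
\end{equation}

Given a Lagrangian $L(\bx,[\bu])$, let
$\ell_\alpha=(\p L/\p u^\alpha_\bK)\bD_\bK$. The definition of the
Euler--Lagrange expressions can be written as
\begin{equation}\label{EL}
\bE_\alpha(L)=\bD_\bK^\dagger\!\left(\frac{\p L}{\p u^\alpha_\bK}\right)
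=\ell_\alpha^\dagger(1).
\end{equation}
The generator with characteristic $\bQ=(Q^1,\dots,Q^q)$ is
$X=\bD_\bK(Q^\alpha)\,\p/\p u^\alpha_\bK$, so $X(L)=\ell_\alpha(Q^\alpha)$. It
is \emph{variational} if $X(L)$ is a divergence:
\begin{equation}\label{var}
\ell_\alpha(Q^\alpha)=D_i(P^i).
\end{equation}
When $\bQ$ involves $\bg$, this is an identity in $(\bx,[\bu;\bg])$ for some
functions $P^i(\bx,[\bu;\bg])$, just as in Hydon \& Mansfield (2011). The
variational generators form a Lie algebra of symmetries of the Euler--Lagrange
equations.

Finally, we spell out the meaning of `independent'. Relations
$\cD^\alpha_r(\bE_\alpha(L))\equiv0$, $r=1,\dots,R$, are \emph{independent} if
the only operators $C^r$ with $C^r\cD^\alpha_r=0$ for all $\alpha$ are $C^r=0$.
For a characteristic $\bQ(\bx,[\bu;\bg])$, put $G^\alpha_r=(Q^\alpha)'_r$. A
\emph{redundancy} is an $R$-tuple of operators $B^r$, not all zero, such that
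$G^\alpha_rB^r=0$ for all $\alpha$. It allows $g^r$ to be varied by $B^r(h)$,
with $h$ arbitrary, without changing $\bQ$ to first order. (Variations of this
form also appear in Hydon and Mansfield's independence argument.) The functions
in $\bQ$ are \emph{independent} if there is no redundancy at some choice
$\bg=\gamma(\bx)$. When $\bQ$ is linear in $\bg$, the choice is immaterial.

\section{An algebraic approach to Noether's Second Theorem}

The following statement combines the continuous and discrete theorems of Hydon
\& Mansfield (2011), and includes the mixed case.

\begin{theorem}\label{main}
The variational problem with Lagrangian $L$ has an infinite-dimensional Lie
algebra of variational symmetry generators, with characteristics
$\bQ(\bx,[\bu;\bg])$ that depend on $R$ independent arbitrary functions, if and
only if there are $R$ independent relations
\begin{equation}\label{rel}
\cD^\alpha_r\big(\bE_\alpha(L)\big)\equiv0,\qquad r=1,\dots,R,
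\end{equation}
where the $\cD^\alpha_r$ are operators with coefficients depending on
$(\bx,[\bu])$. From such relations one obtains the characteristics
$Q^\alpha=(\cD^\alpha_r)^\dagger(g^r)$. From such characteristics one obtains
the relations
\begin{equation}\label{explicit}
\bD_\bK^\dagger\!\left(\frac{\p Q^\alpha}{\p g^r_\bK}\,\bE_\alpha(L)\right)\equiv0,
\qquad r=1,\dots,R,
\end{equation}
which hold for every $\bg$ and are independent for exactly those $\bg$ at which
there is no redundancy.
\end{theorem}

The only tool is a version of the factor theorem.

\begin{lemma}\label{division}
An operator $T$ has the form $D_i\cP^i$, for some operators $\cP^i$, if and only
if $T^\dagger(1)=0$.
\end{lemma}

\begin{proof}
A total derivative equals $-D_i^\dagger$, while $S_i^{-1}=1+D_i^\dagger$ and
$S_i=1-S_iD_i^\dagger$. Substituting these into the monomials of any operator
$A$ and multiplying out gives $A=a+A^iD_i^\dagger$, where $a$ is a function. As
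$D_i^\dagger(1)=0$, the remainder $a$ in any such expression is $A(1)$. So
$T^\dagger(1)=0$ if and only if $T^\dagger$ has the form $A^iD_i^\dagger$. Now
take adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G^\alpha_r$ be any operators and let $\cD^\alpha_r=(G^\alpha_r)^\dagger$.
By (\ref{adj}) and (\ref{EL}),
\[
(\ell_\alpha G^\alpha_r)^\dagger(1)=\cD^\alpha_r\big(\ell_\alpha^\dagger(1)\big)
=\cD^\alpha_r\big(\bE_\alpha(L)\big).
\]
Hence, by the lemma,
\begin{equation}\label{key}
\boxed{\ \ell_\alpha G^\alpha_r=D_i\cP^i_r\ \text{ for some operators }\cP^i_r
\quad\Longleftrightarrow\quad \cD^\alpha_r\big(\bE_\alpha(L)\big)\equiv0.\ }
\end{equation}

Given the characteristics, take $G^\alpha_r=(Q^\alpha)'_r$. By (\ref{chain}),
the Fr\'echet derivative of (\ref{var}) is the left side of (\ref{key}). The
right side is (\ref{explicit}), and setting $\bg=\gamma(\bx)$ gives (\ref{rel}).

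Given the relations, take $G^\alpha_r=(\cD^\alpha_r)^\dagger$. The left side of
(\ref{key}), applied to $g^r$, is (\ref{var}) for $Q^\alpha=G^\alpha_r(g^r)$.

In both cases $(G^\alpha_rB^r)^\dagger=(B^r)^\dagger\cD^\alpha_r$. So there is
no redundancy precisely when the relations are independent.

It remains only to note that the characteristics $G^\alpha_r(g^r)$ span an
infinite-dimensional space. Choose nonzero functions
$\chi_1(\bx),\chi_2(\bx),\dots$ whose supports stay pairwise disjoint under the
finitely many shifts in the $G^\alpha_r$. As $(\chi_k,0,\dots,0)$ is not a
redundancy, some $\bg=(\chi_kh_k(\bx),0,\dots,0)$ gives a nonzero
characteristic. These characteristics have disjoint supports.
\end{proof}

\begin{example}
Let $L=\frac12F^2$, where $F=D_1(v)-D_2(u)$. This is two-dimensional
electromagnetism, with each independent variable either continuous or discrete.
Here $\ell_u=-FD_2$ and $\ell_v=FD_1$, and $X(L)=0$ for
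$\bQ=(D_1(\phi),D_2(\phi))$, whatever the function $\phi(\bg)$. The relations
(\ref{explicit}) are
\[
\frac{\p\phi}{\p g^r}\Big\{D_1^\dagger\big(\bE_u(L)\big)
+D_2^\dagger\big(\bE_v(L)\big)\Big\}\equiv0.
\]
If $R=1$ and $\phi=g^3$ is the cube of the arbitrary function, the choice
$\gamma=0$ gives nothing, whereas $\gamma=1$ gives the Noether identity. If
$R=2$ and $\phi$ is the sum of the two functions, then $(1,-1)$ is a redundancy
and the same identity appears twice.
\end{example}

\section{Functions that are subject to constraints}

Hydon \& Mansfield (2011) also treat functions that satisfy linear constraints
$\cC_{sr}(g^r)=0$, by introducing Lagrange multipliers; see Hydon \& King (2023)
for further developments. For linear characteristics $Q^\alpha=G^\alpha_r(g^r)$,
division gives a formula for the multipliers. Suppose that $X(L)$ is a
divergence modulo the constraints, in the sense that
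\begin{equation}\label{con}
\ell_\alpha G^\alpha_r-N^s\cC_{sr}=D_i\cP^i_r,\qquad r=1,\dots,R,
\end{equation}
for some operators $N^s$ and $\cP^i_r$. Lemma \ref{division} turns this into
\begin{equation}\label{mult}
(G^\alpha_r)^\dagger\big(\bE_\alpha(L)\big)=\cC_{sr}^\dagger(\nu^s),
\qquad\text{with}\quad\nu^s=(N^s)^\dagger(1).
\end{equation}
Conversely, if any functions $\nu^s$ satisfy the first equation in (\ref{mult}),
the lemma gives (\ref{con}) with $N^s=\nu^s$.

\begin{example}
For the lattice KdV equation, Hydon and Mansfield use $L=uw+c\ln w$, where
$w=\cC(u)$ and $\cC=S_1-S_2$. The characteristic is $Q=g$, with $\cC(g)=0$. Thus
$G=1$ and
\[
\ell=w+(u+c/w)\,\cC=D_1uS_1^{-1}-D_2uS_2^{-1}+N\cC,\qquad
N=u+c/w-uS_1^{-1}S_2^{-1}.
\]
So (\ref{mult}) produces their multiplier, $\nu=u+c/w-S_1S_2(u)$, without any
equation having to be solved.
\end{example}

\section{Remarks on the definitions}

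We first verify the background fact quoted in Section 2. We then show that two
other possible readings of the hypotheses lead back to ours. Those two
observations go beyond Theorem \ref{main} and play no part in its proof; for
them, we assume that all functions are defined for all values of $[\bu;\bg]$.
In this section, a prime with subscript $\beta$ denotes the Fr\'echet derivative
with respect to $u^\beta$.

\paragraph{The Lie algebra.}
Generators commute with derivatives and shifts. So if $X_1$ and $X_2$ are
variational, then $[X_1,X_2](L)=D_i\big(X_1(P_2^i)-X_2(P_1^i)\big)$. Moreover,
(\ref{var}) gives $X(\ell_\beta)+\ell_\alpha(Q^\alpha)'_\beta=D_i(P^i)'_\beta$,
where $X$ acts on the coefficients of $\ell_\beta$. By the lemma,
\[
X\big(\bE_\beta(L)\big)+\big((Q^\alpha)'_\beta\big)^\dagger\big(\bE_\alpha(L)\big)=0,
\]
so $X(\bE_\beta(L))$ vanishes on solutions of the Euler--Lagrange equations.

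\paragraph{Dependence of $P^i$ on the arbitrary functions.}
One might assume only that $f=X(L)$ is a divergence for each choice
$\bg=\gamma(\bx)$ separately. Then (\ref{explicit}) can be false: for $L=u$ and
$Q=g$ it reads $1=0$. However, the weaker assumption implies (\ref{var})
whenever the Euler--Lagrange equations have a solution $\bu_0(\bx)$. Indeed, the
lemma shows that $(f'_\beta)^\dagger(1)$ vanishes at each $\gamma$, and so
vanishes identically. Also $\ell_\alpha^\dagger(1)$ vanishes at $\bu_0$. Hence
$f'_\beta$ and $\ell_\alpha|_{\bu_0}$ both have the form $D_i\cP^i$, and both
terms on the right of
\[
f=\ell_\alpha(Q^\alpha)\big|_{\bu_0}
+\int_0^1 f'_\beta\big|_{\bu_0+t(\bu-\bu_0)}\big(u^\beta-u_0^\beta\big)\,\mathrm{d}t
\]
are divergences of functions of $(\bx,[\bu;\bg])$.

\paragraph{Independence in the nonlinear case.}
One might ask instead that there be no redundancy when $\bg$ is left as a
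variable in the coefficients. The proof in Section 3 then shows, with no change,
that the relations (\ref{explicit}) are independent as they stand. In fact, this
assumption implies ours. Let $M_k$ be the matrix whose rows list the
coefficients of $(\bD_\bK\cD^1_r,\dots,\bD_\bK\cD^q_r)$, for all $r$ and all
monomials $\bD_\bK$ of degree at most $k$. Independence means that no $M_k$ has
a nonzero smooth left null vector. Equivalently, each $M_k$ has full row rank on
a dense set, for on an open set of constant deficient rank one can multiply a
local null vector by a bump function. Let $U$ belong to a countable base of open
sets for the coordinates $(\bx,[\bu])$ in $M_k$. The smooth $\gamma$ for which
$M_k|_\gamma$ has full row rank somewhere in $U$ form an open set in the
$C^\infty$ topology. This set is dense, because a small perturbation of $\gamma$
realizes any small change in finitely many of the values $\gamma^r_\bK$ at a
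point. By Baire's theorem, some $\gamma$ lies in all of these sets, for all $k$
and $U$. At this $\gamma$ there is no redundancy.

\section{Conclusion}

Both halves of Noether's Second Theorem are contained in the equivalence
(\ref{key}), which says that an operator is divisible by the $D_i$ exactly when
its remainder vanishes. Independence is preserved because the adjoint reverses
products. Derivatives and differences are distinguished only in the elementary
formulae that justify (\ref{adj}) and Lemma \ref{division}, so one argument
serves for continuous, discrete and mixed problems.

\section*{References}
\begin{list}{}{\leftmargin 1.5em\itemindent -1.5em\itemsep 1pt}\small
\item Bashkirov, D., Giachetta, G., Mangiarotti, L. \& Sardanashvily, G. 2005
Noether's second theorem in a general setting. Reducible gauge theories.
\textit{J. Phys. A} \textbf{38}, 5329. (arXiv:math/0411070)
\item Fulp, R., Lada, T. \& Stasheff, J. 2002 Noether's variational theorem II
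and the BV formalism. arXiv:math/0204079.
\item Hydon, P. E. \& King, J. R. 2023 Conservation laws that depend on
functions and PDE reduction: extending Noether $1\frac12$. arXiv:2312.09759.
\item Hydon, P. E. \& Mansfield, E. L. 2011 Extensions of Noether's Second
Theorem: from continuous to discrete systems. \textit{Proc. R. Soc. A}
\textbf{467}, 3206--3221. (arXiv:1103.3267)
\item Krasil'shchik, J. \& Verbovetsky, A. 1998 Homological methods in equations
of mathematical physics. arXiv:math/9808130.
\item Noether, E. 1918 Invariante Variationsprobleme. \textit{Nachr. K\"onig.
Gesell. Wissen. G\"ottingen, Math.-Phys. Kl.}, 235--257.
\item Olver, P. J. 1993 \textit{Applications of Lie Groups to Differential
Equations}, 2nd edn. New York: Springer.
\item Peng, L. \& Hydon, P. E. 2022 Transformations, symmetries and Noether
theorems for differential-difference equations. \textit{Proc. R. Soc. A}
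\textbf{478}, 20210944. (arXiv:2112.06030)
\item Vinogradov, A. M. 1984 The $\mathcal{C}$-spectral sequence, Lagrangian
formalism, and conservation laws, I and II. \textit{J. Math. Anal. Appl.}
\textbf{100}, 1--129.
\end{list}

\end{document}
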